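\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\bA{\mathbb A}
\newcommand\bP{\mathbb P}
\newcommand\bF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\fm{\mathfrak m}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Spec{Spec}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\'Etale contractible varieties exist in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct \'etale contractible varieties of positive dimension over every algebraically closed field of characteristic $p$. This answers a question raised by Holschbach, Schmidt and Stix, who had ruled out smooth examples. Unless the field is $\overline{\bF}_p$, we find normal examples in every dimension at least three, which is optimal. We deduce that every finite connected complex is, after profinite completion, the \'etale homotopy type of a variety in characteristic $p$.
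\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic zero, contractible varieties are plentiful, and the affine line does much of the work that the unit interval does in topology. In characteristic $p$, both of the obvious places to look for one are empty. A nonconstant function produces infinitely many Artin--Schreier covers, while a proper variety of positive dimension has $\ell$-adic cohomology in top degree. Holschbach, Schmidt and Stix~\cite{HSS} therefore raised the question of whether any variety in characteristic $p$ other than the point is contractible in the sense of \'etale homotopy theory. They proved that no smooth variety is. More generally, they excluded normal varieties that carry a big Cartier divisor, and normal varieties of dimension one or two. To our knowledge the question has remained open in general. We show that its answer is yes:

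\begin{thm}\label{thm:normal}
Let $k$ be an algebraically closed field of characteristic $p$ that is not algebraic over $\bF_p$. For every $d\ge 3$, there is an integral, normal, \'etale contractible variety $U$ of dimension $d$ over $k$.
\end{thm}

Here, as in~\cite{HSS}, a variety is a separated scheme of finite type. The conclusion includes the prime $p$: the variety $U$ has no nontrivial covers, however wildly ramified, and no higher cohomology with $\bF_p$-coefficients. The hypothesis on $k$ supplies a point of infinite order on an elliptic curve. If we give up normality, a different construction removes it:

\begin{thm}\label{thm:all}
Over every algebraically closed field $k$ of characteristic $p$, there is a connected variety $T$ of dimension $6$ whose profinite \'etale homotopy type is contractible.
\end{thm}

Both examples are contractible in a stronger sense. For every variety $X$, proper or not, the projections $X\times U\to X$ and $X\times T\to X$ are equivalences of profinite \'etale homotopy types.

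We draw two consequences. Theorem 2 of~\cite{HSS} says that a normal variety of dimension at most two with $H^1(-,\bF_p)=0$ and $H^2(-,\mu_\ell)=0$ for some prime $\ell\ne p$ has dimension zero. Theorem~\ref{thm:normal} thus completes the list of possible dimensions:

\begin{cor}\label{cor:dim}
For $k$ as in Theorem~\ref{thm:normal}, a normal \'etale contractible variety of dimension $d$ exists if and only if $d=0$ or $d\ge3$.
\end{cor}

Next, $T$ can stand in for the interval in building cubical complexes:

\begin{cor}\label{cor:real}
Let $k$ be any algebraically closed field of characteristic $p$. For every finite connected CW complex $K$, there is a variety over $k$ whose profinite \'etale homotopy type is weakly equivalent to the profinite completion of $K$.
\end{cor}

\begin{rem}
By~\cite{HSS}, the variety $U$ can be neither quasiprojective nor locally $\mathbb Q$-factorial. We do not know whether a \emph{normal} example exists over $\overline{\bF}_p$, and we have not tried to minimise the dimension in Theorem~\ref{thm:all}.
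\end{rem}

The closest earlier examples are in~\cite{HSS}. Complete toric threefolds with trivial Picard group are simply connected and have no $\ell$-adic $H^2$, but being proper, they are not contractible. Our constructions also borrow three older ideas. Gluing different local blow-ups along two curves that meet twice comes from Hironaka's nonprojective threefold~\cite[Appendix B, 3.4.1]{Har}. Line bundles of infinite order on curves, followed by contractions, are a standard source of nonprojective normal surfaces; see~\cite{Sch}. Finally, our control of wild covers adapts Totaro's Albanese argument for disjoint divisors~\cite{Tot}; see also~\cite{BPS}.

Section~\ref{sec:def} fixes terminology, and section~\ref{sec:aside} describes the constructions informally. In section~\ref{sec:red} we reduce contractibility to one statement about the fundamental group and two about cohomology. Section~\ref{sec:mod} constructs a modification of $\bA^3$ that cohomology does not detect, and section~\ref{sec:normal} uses it to prove Theorem~\ref{thm:normal}. Section~\ref{sec:all}, which is independent of the previous two, proves Theorem~\ref{thm:all}. We deduce Corollary~\ref{cor:real} in section~\ref{sec:real}.

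\section{Definitions and the meaning of the statements}\label{sec:def}

Throughout, $k$ is algebraically closed of characteristic $p$, and $\ell$ is a prime different from $p$. We trivialise Tate twists. A \emph{cover} is a finite \'etale morphism, and it is \emph{trivial} if it is a disjoint union of copies of the base. By $\pi_1$ we mean the profinite fundamental group. Many arguments apply equally to the structure sheaf and to $\bF_\ell$, so we let $\Lambda$ stand for either $\cO$ or $\bF_\ell$.

Call a morphism $f:Y\to X$ an \emph{equivalence} if $f^*$ is an equivalence on categories of covers and $H^*(X,\cL)\to H^*(Y,f^*\cL)$ is bijective for every finite locally constant abelian sheaf $\cL$. The Whitehead theorem of Artin and Mazur~\cite[4.3]{AM} says, in the connected case, that this happens exactly when $f$ induces isomorphisms on all homotopy pro-groups of the profinitely completed \'etale homotopy types.

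We call $X$ \emph{contractible} if $X\to\Spec k$ is an equivalence. The \'etale homotopy type of a connected normal variety is already profinite~\cite[11.1]{AM}, so no completion is involved in Theorem~\ref{thm:normal}. We call $X$ \emph{universally contractible} if $S\times X\to S$ is an equivalence for every variety $S$. Products of universally contractible varieties are universally contractible.

\section{Aside: The shape of the examples}\label{sec:aside}

This section is motivation only. An example must be nonproper, yet its boundary must be invisible to Artin--Schreier theory. The total space $V$ of a sum of copies of a degree zero line bundle of infinite order on an elliptic curve $E$ has such a boundary, and it has the homotopy type of $E$. Collapsing the zero section would leave a contractible space. Algebraically this is impossible, as the normal bundle is not negative.

Blowing up makes the normal bundle negative, but it creates exceptional curves and hence new homology. We therefore blow up along two noncompact curves that cross twice. We arrange that the exceptional fibres $f_1,f_2$ over the two curves satisfy $f_2=f_1$ because of one crossing and $f_2=2f_1$ because of the other. Both classes then vanish integrally, and the homotopy type is unchanged.

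Over $\overline{\bF}_p$ there are no such line bundles. There we hide the boundary by gluing affine space to itself along the power maps $x\mapsto x^a$, which have infinite order over every field.

\section{Background and reductions}\label{sec:red}

We use two facts from~\cite{SGA1}. First, a proper surjection of connected varieties with geometrically connected fibres is surjective on $\pi_1$, and it is bijective on $\pi_1$ if the geometric fibres are simply connected (IX.6.11). Second, $\pi_1(X\times Y)=\pi_1(X)\times\pi_1(Y)$ for connected varieties when one of them is proper (X.1.7). For nonproper fibres we use the following substitute.

\begin{lemma}\label{lem:descent}
Let $f:X\to S$ be a flat morphism of finite type between noetherian schemes, with geometrically reduced and connected fibres and a section $e$. Then $f^*$ is an equivalence from covers of $S$ to those covers of $X$ that are trivial on every geometric fibre.
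\end{lemma}

\begin{proof}
Let $W,W'$ be two such covers of $X$. The cover $H=\underline{\operatorname{Hom}}_X(W,W')$ is also trivial on geometric fibres, and a morphism $e^*W\to e^*W'$ gives a section of $H\to S$. Let $H^0$ be the union of the connected components of the fibres of $H\to S$ that meet this section. As $H\to S$ is flat with geometrically reduced fibres, $H^0$ is open~\cite[15.6.5]{EGA}. The \'etale map $H^0\to X$ is an isomorphism on each geometric fibre over $S$, so it is an isomorphism. Thus every morphism $e^*W\to e^*W'$ extends over $X$, uniquely because the fibres are connected. This gives full faithfulness, and taking $W'=f^*e^*W$ gives essential surjectivity.
\end{proof}

\begin{prop}\label{prop:crit}
Let $X$ be a connected variety such that
\begin{enumerate}
\item[(i)] $\pi_1(X_K)=1$ for every algebraically closed extension $K/k$,
\item[(ii)] $H^*(X,\bF_\ell)=\bF_\ell$ for every $\ell\ne p$, and
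\item[(iii)] $H^*(X,\cO)=k$.
\end{enumerate}
Then $X$ is universally contractible.
\end{prop}

\begin{proof}
Let $S$ be a variety. By (i) and Lemma~\ref{lem:descent}, applied to $S\times X_{\mathrm{red}}\to S$, the covers of $S$ and $S\times X$ agree. For cohomology, we may suppose by d\'evissage that the locally constant sheaf $\cL$ on $S$ is killed by a prime. If that prime is not $p$, we use (ii) and the K\"unneth formula for constructible sheaves~\cite[1.11]{Del}. If it is $p$, then $\mathcal E=\cL\otimes_{\bF_p}\cO$ is a vector bundle, and tensoring the Artin--Schreier sequence with $\cL$ gives an exact sequence
\[
0\to\cL\to\mathcal E\to\mathcal E\to0
\]
on $S$, and likewise on $S\times X$. By (iii) and the K\"unneth formula for quasicoherent sheaves, $\mathcal E$ has the same cohomology on $S$ and on $S\times X$. The five lemma finishes the proof.
\end{proof}

All of our constructions commute with extension of the algebraically closed ground field. It will therefore be enough to check (i) for $K=k$.

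\section{A modification that cohomology cannot see}\label{sec:mod}

Take coordinates $t,x,y$ on $\bA^3$ and distinct nonzero $y_1,y_2\in k$. Put
\[
u=x-(y-y_1)(y-y_2),\qquad \Gamma_1=\{t=u=0\},\qquad \Gamma_2=\{t=x=0\}.
\]
Both curves are isomorphic to $\bA^1$. They meet at the two points $q_j=(0,0,y_j)$, and the origin lies on $\Gamma_2$ only. Write $\Gamma=\Gamma_1\cup\Gamma_2$.

\begin{prop}\label{prop:mod}
There are a normal integral variety $M$ and a proper birational morphism $\mu:M\to\bA^3$ such that:
\begin{enumerate}
\item[(i)] over $\bA^3\setminus\Gamma_1$, the map $\mu$ is the blow-up of $\Gamma_2$;
\item[(ii)] the reduced geometric fibres over $\Gamma$ are projective lines, and $R\mu_*\cO=\cO$;
\item[(iii)] the sheaf $\cF=R^2\mu_*\bF_\ell$ on $\Gamma$ satisfies $H^*(\Gamma,\cF)=0$ for every $\ell\neq p$.
\end{enumerate}
\end{prop}

\begin{proof}
Cover $\bA^3$ by $O_1=\{y\ne y_2\}$ and $O_2=\{y\ne y_1\}$, so that $q_j$ lies only in $O_j$. Set
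\[
\sigma=(y-y_2)t+(y-y_1)u,\qquad s=(y-y_2)\sigma+u^2=(y-y_2)^2t+ux,
\]
and consider the ideals
\[
I_1=(s,u^2x)\ \text{ on }O_1,\qquad I_2=(t^2,\sigma x^2)\ \text{ on }O_2.
\]
The zero set of $I_j$ is $\Gamma\cap O_j$.

On $O_1\cap O_2$ the two curves are disjoint. Near $\Gamma_1$, the function $x$ and both coefficients in $\sigma$ are units, so $I_1=(\sigma,u^2)=(\sigma,t^2)=I_2$. Near $\Gamma_2$, the functions $u$ and $\sigma$ are units, so $I_1=(t,x)$ and $I_2=(t^2,x^2)$, whose integral closure is $(t,x)^2$. The normalised blow-ups of $I_1$ and $I_2$ therefore agree over $O_1\cap O_2$. We glue them to obtain $\mu$, and (i) holds.

To describe the fibres, consider first two coprime nonconstant monomials $m,m'$ on $\bA^3$. The normalised blow-up of $(m,m')$ is toric. Its fan is the positive octant, cut in two by the plane on which the character $m/m'$ vanishes. The only cones meeting the interior of the octant are the two halves and the wall between them. Hence the reduced fibre over the origin is the orbit closure of the wall, a projective line. The primitive character proportional to $m/m'$ is a coordinate on this line. So the invertible sheaf generated by $m$ and $m'$ has degree on it equal to the greatest common divisor of the exponents of $m/m'$.

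At each closed point of $\Gamma$, our ideals have this form in \'etale coordinates centred at the point. Indeed, $(s,u,x)$ is a regular system of parameters at $q_1$, and $(t,\sigma,x)$ is one at $q_2$. Writing $\cL_j=I_j\cO_M$ on $\mu^{-1}(O_j)$, we find the following degrees on reduced fibres:
\[
\begin{array}{c|c|c|c}
\text{point}&\text{ideals}&\deg\cL_1&\deg\cL_2\\ \hline
q_1&(s,u^2x)&1&\\
q_2&(t^2,\sigma x^2)&&1\\
\Gamma_1\setminus\{q_1,q_2\}&(\sigma,u^2)&1&1\\
\Gamma_2\setminus\{q_1,q_2\}&(t,x),\ (t^2,x^2)&1&2
\end{array}
\]
The same description holds after extending $k$. A subdivision of fans has $R\mu_*\cO=\cO$~\cite[8.5.1]{Dan}, so (ii) follows.

By proper base change, the degree identifies each stalk of $\cF$ with $\bF_\ell$. The section $c_1(\cL_1)$ trivialises $\cF$ on $\Gamma\setminus\{q_1,q_2\}$. The direct image of the constant sheaf from this open set is $\bF_{\ell,\Gamma_1}\oplus\bF_{\ell,\Gamma_2}$, so $\cF$ maps to this sum. The stalk of $\cF$ at $q_j$ is generated by $c_1(\cL_j)$. By the table, this generator maps to $(1,1)$ for $j=1$ and to $(1,2)$ for $j=2$. We obtain an exact sequence
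\[
0\to\cF\to\bF_{\ell,\Gamma_1}\oplus\bF_{\ell,\Gamma_2}\to\bF_{\ell,q_1}\oplus\bF_{\ell,q_2}\to0,
\]
whose last map is $(n_1,n_2)\mapsto(n_2-n_1,\,n_2-2n_1)$. This map has determinant $1$ on global sections, and $\bA^1$ has no higher $\bF_\ell$-cohomology. This proves (iii).
\end{proof}

\section{The normal examples}\label{sec:normal}

In this section $k$ is not algebraic over $\bF_p$. Choose an elliptic curve $E$ over $k$ and $P\in\Pic^0(E)$ of infinite order. For instance, take $E$ defined over $\overline{\bF}_p$ and a point with a transcendental coordinate. Let $r=d-1\ge2$, and let $V$ be the total space of $P^{\oplus r}$.

Since $H^*(E,P^{-m})=0$ for $m>0$, and $\bF_\ell$-cohomology is homotopy invariant, we have
\begin{equation}\label{eq:V}
H^*(V,\Lambda)=H^*(E,\Lambda).
\end{equation}
We first prove the corresponding statement for $\pi_1$, where nonabelian wild covers must be excluded, and then carry out the contraction.

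\subsection{The fundamental group}

\begin{prop}\label{prop:pi1}
The projection induces an isomorphism $\pi_1(V)\to\pi_1(E)$.
\end{prop}

\begin{lemma}\label{lem:surface}
Let $L$ be the total space of $P$. Then $\pi_1(L)\to\pi_1(E)$ is an isomorphism.
\end{lemma}

\begin{proof}
The zero section $E_0$ splits this map. It thus suffices to show that a connected cover $W\to L$ remains connected over $E_0$.

Compactify $L$ to a ruled surface $\overline L$ by adding a section $E_\infty$. As $\deg P=0$, the curves $E_0$ and $E_\infty$ are numerically equivalent. By normalising and resolving singularities, we obtain a smooth projective surface $S$ and $h:S\to\overline L$ with $h^{-1}(L)=W$.

Suppose that $D_1,D_2$ are distinct components of $h^{-1}(E_0)$. They are disjoint smooth curves whose normal bundles are pulled back from $P$, so $D_1^2=D_2^2=D_1\cdot D_2=0$. Choose positive integers $m_1,m_2$ such that $m_1D_1-m_2D_2$ is orthogonal to an ample class. By the Hodge index theorem it is numerically trivial. After scaling the $m_j$, the line bundle $\mathcal M=\cO(m_1D_1-m_2D_2)$ lies in $\Pic^0(S)$.

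Let $F$ run over the normalisations of the components of $h^{-1}(E_\infty)$. Let $J$ be the reduced identity component of the kernel of
\[
\Pic^0(S)_{\mathrm{red}}\to\prod_F\Pic^0(F).
\]
The bundle $\mathcal M$ is trivial on each $F$, so after scaling again it lies in the abelian variety $J$. The Albanese map gives a morphism $g:S\to J^\vee$ that induces the inclusion of $J$ on $\Pic^0$. In particular, $\mathcal M$ is pulled back along $g$.

Each map $F\to J^\vee$ is zero on $\Pic^0$, and is therefore constant. For $H$ ample on $J^\vee$ we get
\[
g^*H\cdot h^*E_0=g^*H\cdot h^*E_\infty=0.
\]
As $g^*H$ is nef, $g^*H\cdot D_1=0$, so $g$ contracts $D_1$. Hence $\mathcal M|_{D_1}$ is trivial. But this bundle is the pullback of $P^{m_1}$ along the finite map $D_1\to E$. Taking norms, we find that $P$ has finite order, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pi1}]
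The blow-up $V^\sharp$ of $V$ along its zero section is the total space of $P\boxtimes\cO(-1)$ over $E\times\bP^{r-1}$. Over a point of $\bP^{r-1}$ with values in an algebraically closed field $K$, it restricts to $L_K$. By Lemma~\ref{lem:surface} over $K$, every cover of $V^\sharp$ is trivial on the geometric fibres of $V^\sharp\to E\times\bP^{r-1}$. Lemma~\ref{lem:descent} now gives
\[
\pi_1(V^\sharp)=\pi_1(E\times\bP^{r-1})=\pi_1(E).
\]
This isomorphism factors through the surjection $\pi_1(V^\sharp)\to\pi_1(V)$, which proves the claim.
\end{proof}

\subsection{Contracting the elliptic curve}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Choose distinct points $e_1,\dots,e_r\in E$. For each $i$, choose an open neighbourhood $E_i$ of $e_i$ missing the other $e_j$, a trivialisation of $P$ on $E_i$, and an \'etale function $t_i:E_i\to\bA^1$ vanishing exactly at $e_i$. With $x_1,\dots,x_r$ the resulting fibre coordinates, indexed modulo $r$, we have an \'etale map
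\[
\theta_i=(t_i,x_i,x_{i+1},\dots,x_{i+r-1}):V|_{E_i}\to\bA^3\times\bA^{r-2}.
\]
It identifies the fibre $V_{e_i}$ with the hyperplane $t=0$. Pull back $M\times\bA^{r-2}$ along $\theta_i$. This modification is an isomorphism away from $V_{e_i}$, so the $r$ modifications glue to a proper birational map $\nu:V'\to V$ with $V'$ normal and integral.

By Proposition~\ref{prop:mod}, the geometric fibres of $\nu$ are connected and simply connected, and $R\nu_*\cO=\cO$. The only nonzero higher direct image of $\bF_\ell$ is $R^2\nu_*\bF_\ell$. It is a sum of $r$ copies of the pullback of $\cF$ to $\Gamma\times\bA^{r-2}$, and so has no cohomology. With~\eqref{eq:V} and Proposition~\ref{prop:pi1}, this shows that the projection induces isomorphisms
\begin{equation}\label{eq:Vprime}
\pi_1(V')=\pi_1(E),\qquad H^*(V',\Lambda)=H^*(E,\Lambda).
\end{equation}

Let $V_0\subset V$ be the complement of the closed sets $\theta_i^{-1}(\Gamma_1\times\bA^{r-2})$. It contains the zero section. Over $V_0$, the map $\nu$ is the blow-up of the disjoint smooth centres $\{t_i=x_i=0\}$. Let $V^-$ be the total space of $\bigoplus_iP(-e_i)$. The natural map $V^-\to V$ is the chart of the blow-up on which each $x_i/t_i$ is regular. Hence the preimage $V^-_0$ of $V_0$ is an open subset of both $V^-$ and $V'$. It contains the zero section $Z$ of $V^-$, which is thereby a section of $V'\to E$.

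We now contract $Z$. The bundles $P^{-1}(e_i)$ have degree one, so their cubes are globally generated. The sections of these cubes define a finite map $V^-\to E\times\bA^n$, and so a proper map $V^-\to\bA^n$. Its Stein factorisation gives a proper map $c:V^-\to C$ onto a normal affine variety, with $c_*\cO=\cO$. The only complete curve in $V^-$ is $Z$, since any other would dominate $E$ and give a nonzero section of a line bundle of negative degree. Thus $Z$ is the fibre over a point $o$, and $c$ is an isomorphism elsewhere. Line bundles of positive degree on $E$ have no $H^1$, so restriction gives $H^j(V^-,\cO)=H^j(Z,\cO)$ for $j>0$. Using this for $\cO$ and proper base change for $\bF_\ell$, we see that $R^jc_*\Lambda$ is the skyscraper $H^j(Z,\Lambda)$ at $o$ for $j>0$.

Define $U$ by gluing $V'\setminus Z$ to the open subset $c(V^-_0)\subset C$ along $V^-_0\setminus Z$. It is normal, integral and of finite type, of dimension $r+1=d$. The natural map $q:V'\to U$ is proper and surjective with connected fibres. The diagonal of $U$ is the image of the diagonal of $V'$ under the proper map $q\times q$, so $U$ is separated.

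Finally, $\pi_1(V')\to\pi_1(U)$ is surjective. By~\eqref{eq:Vprime}, $\pi_1(Z)\to\pi_1(V')$ is bijective, and $q$ collapses $Z$, so $\pi_1(U)=1$. The description of $Rq_*\Lambda$ gives a long exact sequence
\[
\cdots\to H^j(U,\Lambda)\to H^j(V',\Lambda)\to\widetilde H^j(Z,\Lambda)\to H^{j+1}(U,\Lambda)\to\cdots.
\]
By~\eqref{eq:Vprime}, restriction from $V'$ to $Z$ is bijective on cohomology, so $U$ has the cohomology of a point. Proposition~\ref{prop:crit} shows that $U$ is universally contractible.
\end{proof}

\section{Arbitrary ground fields}\label{sec:all}

Now $k$ is any algebraically closed field of characteristic $p$. We will use Ferrand's pinching theorem~\cite[5.4]{Fer}. Say that a scheme is AF if every finite set of points lies in an affine open; such a scheme is separated. Let $X'$ and $Z$ be AF varieties, $Z'\subset X'$ a closed subscheme, and $Z'\to Z$ a finite map. Then the pushout $X=X'\sqcup_{Z'}Z$ of ringed spaces is an AF scheme, of finite type by the Artin--Tate lemma. The square is cartesian, $Z\to X$ is a closed immersion, and $X'\to X$ is finite and an isomorphism over $X\setminus Z$.

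In particular, the ideal of $Z$ in $X$ is the direct image of the ideal of $Z'$ in $X'$, and there is a Mayer--Vietoris sequence
\[
\cdots\to H^j(X,\Lambda)\to H^j(X',\Lambda)\oplus H^j(Z,\Lambda)\to H^j(Z',\Lambda)\to\cdots.
\]
Pinching commutes with products by a fixed AF variety. We construct two varieties, playing the roles of $V$ and of $M$, and then glue them.

\subsection{Hiding the boundary}

Let $A=\bA^4$, and let $\varphi_m:A\to A$ raise each coordinate to the $m$th power. Fix distinct primes $a,b\ne p$. We build a two-dimensional cell complex with a copy of $A$ over each point.

To a finite simplicial complex we associate the corresponding reduced union of coordinate subspaces in projective space. Let $I$ be the variety associated to the barycentric subdivision of an interval. It is a chain of two lines, with two endpoints $\partial I$. Let $\Delta$ be associated to the barycentric subdivision of a polygon. Its boundary $\partial\Delta$ is a cycle of copies of $I$, one for each side. By Mayer--Vietoris, these varieties have the $\cO$-cohomology of the complexes they come from. So $H^*(I,\partial I;\cO)$ is $k$ in degree one, and $H^*(\Delta,\partial\Delta;\cO)$ is $k$ in degree two.

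Let $B^{(0)}$ be three copies of $A$, labelled by vertices $v,v_a,v_b$. Form $B^{(1)}$ by pinching on a cylinder $I\times A$ for each of the following five edges, attaching its two ends by the indicated maps:
\[
\begin{array}{c|ccccc}
\text{edge}&\alpha&\beta&\tau&\rho_a&\rho_b\\ \hline
\text{source}&(v,\varphi_a)&(v,\varphi_b)&(v,1)&(v,\varphi_{ab})&(v,\varphi_{ab})\\
\text{target}&(v,1)&(v,1)&(v,1)&(v_a,\varphi_a)&(v_b,\varphi_b)
\end{array}
\]

For an edge $\varepsilon$ and a finite map $h:A\to A$, let $\varepsilon[h]:I\times A\to B^{(1)}$ be $1\times h$ followed by the cylinder of $\varepsilon$. We regard it as a path between two maps $A\to B^{(0)}$, and write $\varepsilon[h]^{-1}$ for the reversed path. For $m\in\{a,b\}$, let $\Theta_m$ be the group of the $m^4$ diagonal automorphisms of $A$ of order dividing $m$. Reading from left to right, each of
\[
\kappa=\alpha[\varphi_b]\,\beta[1]\,\alpha[1]^{-1}\beta[\varphi_a]^{-1},\qquad
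\lambda_m=\prod_{g\in\Theta_m}\rho_m[1]\,\rho_m[g]^{-1},\qquad
\tau[\varphi_{ab}]
\]
is a loop based at $(v,\varphi_{ab})$. The order of the factors in $\lambda_m$ is immaterial. The two words
\[
\kappa\,\lambda_a\qquad\text{and}\qquad\lambda_a\,\lambda_b\,\tau[\varphi_{ab}]
\]
thus define finite maps $\partial\Delta_j\times A\to B^{(1)}$ for $j=1,2$, where $\Delta_j$ has one side for each letter. Pinch on $\Delta_1\times A$ and $\Delta_2\times A$ along these maps to obtain a connected variety $B$ of dimension six.

All the maps used fix the origin of $A$. Replacing $A$ by its origin throughout gives a connected proper variety $B_0$. At each pinching, the ideal of the boundary of a cell of $B$ surjects onto the corresponding ideal for $B_0$. It follows inductively that $B_0\to B$ is a closed immersion, and that $B_0$ meets $B^{(0)}$ scheme-theoretically in the three origins.

\begin{prop}\label{prop:Bcoh}
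Restriction $H^*(B,\Lambda)\to H^*(B_0,\Lambda)$ is an isomorphism.
\end{prop}

\begin{proof}
For $\bF_\ell$ this follows from Mayer--Vietoris and homotopy invariance.

For $\cO$, the filtration $B^{(0)}\subset B^{(1)}\subset B$ shows that $H^*(B,\cO)$ is the cohomology of the cellular complex $R^3\to R^5\to R^2$, where $R=\cO(A)$. Write $R=k\oplus\fm$, with $\fm$ the ideal of the origin. The complex splits accordingly, and the constants give the complex for $B_0$. We must show that the part with coefficients in $\fm$ is acyclic.

Let $\epsilon_m$ be the projection of $\fm$ that kills the monomials that are $m$th powers and fixes the other monomials. Then $\sum_{g\in\Theta_m}(1-g^*)=m^4\epsilon_m$. The first differential sends $(f,f_a,f_b)$ to
\[
\big((1-\varphi_a^*)f,\ \ (1-\varphi_b^*)f,\ \ 0,\ \ \varphi_a^*f_a-\varphi_{ab}^*f,\ \ \varphi_b^*f_b-\varphi_{ab}^*f\big).
\]
The second sends $(w_\alpha,w_\beta,w_\tau,w_a,w_b)$ to
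\[
\big((\varphi_b^*-1)w_\alpha+(1-\varphi_a^*)w_\beta+a^4\epsilon_aw_a,\ \ \ a^4\epsilon_aw_a+b^4\epsilon_bw_b+\varphi_{ab}^*w_\tau\big).
\]
The terms $f_a,f_b$ and their images form an acyclic subcomplex. Dividing by it, we may drop $f_a,f_b$ and take $w_a\in\epsilon_a\fm$ and $w_b\in\epsilon_b\fm$.

In what remains, the terms $f,w_\alpha,w_\beta$ and the first face form a subcomplex. It is the Koszul complex of $1-\varphi_a^*$ and $1-\varphi_b^*$ on $\fm$. Now $\fm$ is a free module over the polynomial ring $k[\varphi_a^*,\varphi_b^*]$, with basis the monomials that are neither $a$th nor $b$th powers. These monomials span $\mathfrak n=\epsilon_a\epsilon_b\fm$. So the cohomology of the subcomplex is $\mathfrak n$, in degree two.

The quotient complex is
\[
\fm\oplus\epsilon_a\fm\oplus\epsilon_b\fm\to\fm,\qquad(w_\tau,w_a,w_b)\mapsto\varphi_{ab}^*w_\tau+a^4w_a+b^4w_b,
\]
in degrees one and two. This map is surjective, because a monomial that is both an $a$th and a $b$th power is an $ab$th power. Its kernel consists of the triples $(0,w,-a^4b^{-4}w)$ with $w\in\mathfrak n$. The connecting homomorphism sends such a triple to $a^4w\in\mathfrak n$. It is bijective, so the whole complex is acyclic.
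\end{proof}

\begin{prop}\label{prop:Bcov}
A cover of $B$ that is trivial over $B_0$ is trivial.
\end{prop}

\begin{lemma}\label{lem:swan}
A cover $W$ of $A$ with $\varphi_a^*W\cong W$ is trivial.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $k(A)$. For $\xi\in A(\Omega)$, pull $W$ back to $\bA^1_\Omega$ along $z\mapsto z\xi$, and let $\operatorname{sw}(\xi)$ be the Swan conductor at infinity of the associated $\ell$-adic permutation representation. Let $\eta\in A(\Omega)$ be the generic point.

We have $\varphi_a(z\eta)=z^a\varphi_a(\eta)$. Tame base change of degree $a$ multiplies Swan conductors by $a$, so $\operatorname{sw}(\eta)=a\operatorname{sw}(\varphi_a(\eta))$. On the other hand, the coordinates of $\eta$ and of $\varphi_a(\eta)$ are both transcendence bases of $\Omega/k$. The two points are thus conjugate under an automorphism of $\Omega/k$, and their conductors are equal. Hence $\operatorname{sw}(\eta)=0$. The corresponding cover of $\bA^1_\Omega$ is tame, and therefore trivial.

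Let $W'$ be the pullback of $W$ along scalar multiplication $\bA^1\times A\to A$. It is trivial over $\{0\}\times A$ and over $\bA^1_\Omega$, hence over $\bA^1_{k(A)}$ by Lemma~\ref{lem:descent}. A generically trivial cover of a normal integral variety is trivial, so $W'$ is trivial. Its restriction to $\{1\}\times A$ is $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Bcov}]
Let $W$ be the cover, with restrictions $W_v,W_{v_a},W_{v_b}$ to the three copies of $A$. Let $Q$ be one of $I,\Delta_1,\Delta_2$. The pullback of $W$ to a cell $Q\times A$ is trivial over $Q\times\{0\}$. As $Q$ is proper, the K\"unneth formula for $\pi_1$ shows that it comes from a cover of $A$.

The edge $\alpha$ therefore gives $\varphi_a^*W_v\cong W_v$, and $W_v$ is trivial by Lemma~\ref{lem:swan}. The edge $\rho_a$ then shows that $\varphi_a^*W_{v_a}$ is trivial. So $\varphi_a$ factors through a surjection onto each connected component of $W_{v_a}$. Since $\varphi_a^{-1}(0)$ is a single point, each component has degree one. Thus $W_{v_a}$ is trivial, and likewise $W_{v_b}$. Restricting to a corner of each cell, we conclude that $W$ is trivial on every cell.

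A section of $W$ over $B_0$ now extends uniquely over $B^{(0)}$ and over each cell. These extensions are compatible with the attaching maps, because every connected component of $\partial Q\times A$ meets $\partial Q\times\{0\}$. They glue to a section over $B$, and so $W$ is trivial.
\end{proof}

\subsection{Hiding a projective plane}

For a finite endomorphism $\psi$ of an AF variety $X$, define the mapping torus $\mathbb T(X,\psi)$ by pinching $X\times\bA^1$ along $(1,\psi):X\times\{0,1\}\to X$. Mayer--Vietoris and homotopy invariance give an exact sequence
\begin{equation}\label{eq:wang}
\cdots\to H^j(\mathbb T(X,\psi),\bF_\ell)\to H^j(X,\bF_\ell)\xrightarrow{1-\psi^*}H^j(X,\bF_\ell)\to\cdots.
\end{equation}
The mapping torus of a point is an affine nodal cubic $N$, which we embed in $\bA^2$ with its node at the origin.

Let $\psi_m$ raise the coordinates of $\bP^2$ to the $m$th power, and let $z_0=[1:0:0]$. Put $Y_1=\mathbb T(\bP^2,\psi_2)$. As $\psi_3$ commutes with $\psi_2$, it induces a finite endomorphism $\Psi$ of $Y_1$. Put $Y=\mathbb T(Y_1,\Psi)$. We have projections $Y_1\to N$ and $Y\to N^2$, and the fixed point $z_0$ gives a section of each.

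The map $Y\to N^2$ is proper, since $\bP^2\times\bA^2$ surjects onto $Y$ and is proper over $N^2$. Its reduced geometric fibres are projective planes. In particular, every cover of $Y$ is pulled back from $N^2$.

\begin{lemma}\label{lem:Y}
The projection and the section identify $H^*(Y,\Lambda)$ with $H^*(N^2,\Lambda)$.
\end{lemma}

\begin{proof}
For $\bP^2$, $Y_1$ and $Y$, let $\overline H^*$ be the kernel of restriction to $z_0$, $N$ and $N^2$ respectively. These are direct summands, compatibly with the Mayer--Vietoris sequences. For $\Lambda=\cO$ we have $\overline H^*(\bP^2)=0$. This vanishing survives products with $\bA^1$, so it passes to $Y_1$ and then to $Y$.

For $\Lambda=\bF_\ell$, the operator $1-\psi_2^*$ is $-1$ on $H^2(\bP^2)$ and $-3$ on $H^4(\bP^2)$. By~\eqref{eq:wang}, $\overline H^*(Y_1)$ vanishes unless $\ell=3$. For $\ell=3$ it consists of a copy of $H^4(\bP^2)$ in each of degrees four and five, and $\Psi^*$ acts on both by $9=0$. In every case $1-\Psi^*$ is invertible on $\overline H^*(Y_1)$, so $\overline H^*(Y)=0$.
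\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Each vertex of a barycentric subdivision is the centre of a cell of dimension $0$, $1$ or $2$. Matching these three types with the coordinates of $\bP^2$ maps $I$ and $\Delta_j$ to $\bP^2$, by a linear embedding on each component. These maps respect the gluings. They define a finite map $B_0\to\bP^2$ sending the origin at $v$ to $z_0$. We identify this $\bP^2$ with the reduced fibre of $Y\to N^2$ over the origin.

Embed $N^2\subset\bA^4$ in the copy of $A$ labelled $v$. Inside $B$, it meets $B_0$ in a single reduced point, so the union $B_0\cup N^2$ is a wedge. The map $B_0\to\bP^2\subset Y$ and the section $N^2\to Y$ agree at that point. Hence they define a finite map $B_0\cup N^2\to Y$, and we set
\[
T=B\sqcup_{B_0\cup N^2}Y.
\]
This is a connected variety of dimension six.

Let $W$ be a cover of $T$. It is trivial over $B_0$, which maps to $T$ through $\bP^2$. By Proposition~\ref{prop:Bcov} it is trivial over $B$, and in particular over $N^2$. As covers of $Y$ come from $N^2$, it is trivial over $Y$. Since $B_0\cup N^2$ is connected, the trivialisations can be matched and glued. Thus $\pi_1(T)=1$.

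In reduced cohomology with coefficients in $\Lambda$, the Mayer--Vietoris sequence for $T$ involves the map
\[
\widetilde H^*(B)\oplus\widetilde H^*(Y)\to\widetilde H^*(B_0)\oplus\widetilde H^*(N^2).
\]
Its diagonal entries are isomorphisms by Proposition~\ref{prop:Bcoh} and Lemma~\ref{lem:Y}. The entry $\widetilde H^*(Y)\to\widetilde H^*(B_0)$ is zero, because every class on $Y$ is pulled back from $N^2$ and $B_0$ maps into a single fibre. So the map is bijective and $\widetilde H^*(T,\Lambda)=0$. By Proposition~\ref{prop:crit}, $T$ is universally contractible.
\end{proof}

\section{Realising finite complexes}\label{sec:real}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
We may suppose that $K$ is a simplicial complex on vertices $1,\dots,n$. For each pair of nonempty simplices $\sigma\subset\sigma'$ of $K$, take the face of $[0,1]^n$ on which $x_i=1$ for $i\in\sigma$ and $x_i=0$ for $i\notin\sigma'$. The union of these faces is homeomorphic to $K$ by radial projection.

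Replace $[0,1]$ by $T$, and its endpoints by two distinct closed points of $T$. Let $X\subset T^n$ be the union of the corresponding faces. Every face is a power of $T$, and so is contractible. An intersection of faces is a face or is empty, in exactly the same pattern as in the cube.

Let $X_\bullet$ be the \v Cech nerve of the finite surjection from the disjoint union of the faces to $X$. Consider the maps
\[
X\longleftarrow X_\bullet\longrightarrow\pi_0(X_\bullet),
\]
where the simplicial set on the right is regarded as a simplicial scheme. Finite surjections are of effective descent for covers~\cite[IX.4.7]{SGA1} and of cohomological descent~\cite[V$^{\mathrm{bis}}$]{SGA4}, so the left map is an equivalence. The right map is an equivalence in each simplicial degree. It therefore induces an equivalence on covers and, by the spectral sequence of a simplicial scheme, an isomorphism on cohomology with finite locally constant coefficients.

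By~\cite[4.3]{AM}, applied to the \'etale homotopy types of simplicial schemes~\cite{Fri}, both maps are weak equivalences after profinite completion. Finally, $\pi_0(X_\bullet)$ is the nerve of the cover of $K$ by its cubes, which is homotopy equivalent to $K$ by the nerve theorem.
\end{proof}

\end{document}
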